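\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textbf{#1}}}

\title[Elementary decay estimates and Liouville type theorems]{Elementary proofs of decay estimates and Liouville type theorems for the 3D stationary Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

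\begin{document}

\begin{abstract}
Wang and Yang recently obtained decay estimates and Liouville criteria for stationary Navier--Stokes flows in terms of the distance $r$ to an axis. We give short proofs of both results.\\
(i). For axisymmetric flows, the Cauchy--Pompeiu formula on a meridional disc and one local energy inequality yield, for $r\gg1$,
\[
|\nabla u_r|+|\nabla u_z|\lesssim r^{-5/4}[\log(\ee+r)]^{3/4},\qquad
|\omega_r|+|\omega_z|\lesssim r^{-9/8}[\log(\ee+r)]^{7/8}.
\]
Their logarithmic exponents were $5/4$ and $9/8$. The proof uses no Biot--Savart law, no pointwise Calder\'on--Zygmund estimate and no earlier decay theorem.\\
(ii). Their Liouville criteria follow from the energy identity and dominated convergence on horizontal planes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and previous results}

This paper concerns smooth solutions of
\begin{equation}\label{eq:NS}
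-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \diver u=0\quad\text{in }\R^3,\qquad \lim_{|x|\to\infty}u(x)=0.
\end{equation}
Those with $\nabla u\in L^2(\R^3)$ are known as $D$-solutions, and they lie in $L^6(\R^3)$ by the Sobolev inequality. The Liouville problem asks whether a nonzero $D$-solution exists. Galdi \cite{G2011} excluded this when $u\in L^{9/2}(\R^3)$. Conditions on annuli were given by Seregin--Wang \cite{SW2020} and Tsai \cite{T2021}, and recent conditions on the decay in $|x|$ can be found in Lee \cite{L2026}.

For axisymmetric $D$-solutions, some decay away from the axis holds a priori. Gilbarg--Weinberger \cite{GW1978} developed the corresponding theory in the plane, and Choe--Jin \cite{CJ2009} and Weng \cite{W2018} adapted it to axisymmetric flows. Carrillo--Pan--Zhang \cite{CPZ2020} obtained better vorticity bounds by applying the Brezis--Gallouet inequality \cite{BG1980} in the meridional plane, and by estimating $\nabla u_r$ and $\nabla u_z$ through the three-dimensional Biot--Savart law. Wang--Yang \cite{WY2026} started from those bounds and lowered two logarithmic exponents with a finer pointwise Calder\'on--Zygmund estimate. They also brought the cylindrical Liouville criteria of Wang \cite{W2019} and Zhao \cite{Z2019} to the critical powers, up to a logarithm, and removed the symmetry assumption.

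Our aim is to prove the results of \cite{WY2026} by a shorter route.

\subsection{Main results and ideas}

Write $x=(x',z)\in\R^2\times\R$, $r=|x'|$, $\omega=\curl u$ and $L(s):=\log(\ee+s)$. The following theorem contains \cite[Theorem 1.1]{WY2026}.

\begin{Thm}\label{thm:main}
Suppose that a smooth axisymmetric solution $u$ of \eqref{eq:NS} satisfies
\begin{equation}\label{eq:hyp}
\int_{\{R\le|x'|\le2R\}}\bigl(|\nabla u|^2+|u|^6\bigr)\,dx\le M\qquad\text{for all }R\ge1.
\end{equation}
There are constants $R_0=R_0(u)\ge2$ and $C=C(M)$ such that, on $\{r\ge R_0\}$,
\begin{align}
|u|&\le Cr^{-1/2}L(r)^{1/2},\label{eq:u}\\
|\nabla u_r|+|\nabla u_z|+|\omega_\theta|&\le Cr^{-5/4}L(r)^{3/4},\label{eq:gradb}\\
|\nabla\omega_\theta|&\le Cr^{-7/4}L(r)^{5/4},\label{eq:gradw}\\
|\omega_r|+|\omega_z|&\le Cr^{-9/8}L(r)^{7/8}.\label{eq:wm}
\end{align}
In particular, these bounds hold for all axisymmetric $D$-solutions.
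\end{Thm}

\begin{Rem}
The bounds for $u$ and $\omega_\theta$ coincide with those in \cite{CPZ2020,WY2026}. For the other quantities, the comparison is
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&|\nabla u_r|+|\nabla u_z|&|\omega_r|+|\omega_z|&|\nabla\omega_\theta|\\ \hline
\text{\cite[Theorem 1.1]{WY2026}}&r^{-5/4}L^{5/4}&r^{-9/8}L^{9/8}&r^{-5/4}L^{3/4}\\
\text{Theorem \ref{thm:main}}&r^{-5/4}L^{3/4}&r^{-9/8}L^{7/8}&r^{-7/4}L^{5/4}
\end{array}
\]
Since $1\le L(r)\le r$ for $r\ge2$, each bound in the second row implies the one above it.
\end{Rem}

All four estimates come from one inequality on a disc, Lemma \ref{lem:disc}. It bounds $f$ at the center by the $L^2$ norm of $(\partial_r+i\partial_z)f$, with a loss of $L^{1/2}$. The point is that it can be applied to $f=\partial_rg-i\partial_zg$, for which $(\partial_r+i\partial_z)f=(\partial_r^2+\partial_z^2)g$. For $g=u_r$ and $g=u_z$, this planar Laplacian is a first derivative of $\omega_\theta$ plus lower order terms. An $L^2$ bound for $\nabla\omega_\theta$ therefore gives \eqref{eq:gradb} directly. This replaces the representation formulas, the rotational packing and the near, middle and far field analysis of \cite{WY2026}. It also saves half a logarithm, because one Cauchy--Schwarz inequality takes the place of a sum over dyadic shells.

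Several ingredients are borrowed. The reduction to the meridional plane, the vorticity energy estimates and the order of the bootstrap are those of \cite{CPZ2020}. The idea of using the $L^2$ norm of $\nabla\omega_\theta$ to bound $\nabla u_r$ and $\nabla u_z$ is from \cite{WY2026}. Lemma \ref{lem:disc} is a variant of the Brezis--Gallouet inequality, proved by the familiar splitting of a potential at a small radius; compare \cite{H1972,E1989}. Cauchy-type formulas were already used for planar $D$-solutions in \cite{GW1978}.

We also give a short proof of \cite[Theorems 1.5 and 1.6]{WY2026}, which require no symmetry.

\begin{Thm}\label{thm:liouville}
Let $u$ be a $D$-solution and $\gamma>\frac13$. Then $u\equiv0$ provided that one of the following bounds holds on $\{r\ge1\}$:
\[
\mathrm{(a)}\quad |u|\le Cr^{-2/3}L(r)^{-\gamma};\qquad\qquad
\mathrm{(b)}\quad |\omega|\le Cr^{-5/3}L(r)^{-\gamma}.
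\]
\end{Thm}

Here we keep the plan of \cite{WY2026}, which is to reduce (b) to (a) and to show that the cubic energy flux vanishes. Only the execution is shorter.

\subsection{Notation and organization}

The cylindrical components of an axisymmetric field are regarded as functions on the half-plane $\Pi=\{(r,z):r>0\}$. For such scalar functions, $\nabla=(\partial_r,\partial_z)$ and $\Delta_{r,z}=\partial_r^2+\partial_z^2$. The symbol $\nabla u$ always denotes the full Cartesian gradient, so that
\begin{equation}\label{eq:fullgrad}
|\nabla u|^2=|\nabla u_r|^2+|\nabla u_\theta|^2+|\nabla u_z|^2+r^{-2}(u_r^2+u_\theta^2).
\end{equation}

Given $P=(R,z_0)\in\Pi$ with $R\ge2$, let $D$ and $D'$ be the discs with center $P$ and radii $R/2$ and $R/4$. Thus $R/2\le r\le3R/2$ on $D$. We write $\norm{\cdot}_D$ and $\norm{\cdot}_{D'}$ for the $L^2$ norms with respect to $dr\,dz$, and
\[
\avg{f}:=\frac1{|D'|}\int_{D'}|f|\,dr\,dz\lesssim R^{-1}\norm{f}_{D'}.
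\]
Balls in $\R^3$ are denoted by $B_R(x)$, with $B_R=B_R(0)$. The constant in $\lesssim$ is absolute in Section \ref{sec:prelim}, depends only on $M$ in Section \ref{sec:decay}, and may depend on $u$ and $\gamma$ in Section \ref{sec:liouville}.

Section \ref{sec:prelim} contains the equations and the two estimates on a disc. Theorems \ref{thm:main} and \ref{thm:liouville} are proved in Sections \ref{sec:decay} and \ref{sec:liouville}, respectively.

\section{Preliminaries and key estimates}\label{sec:prelim}

\subsection{The axisymmetric equations and uniform regularity}

Let $u$ be an axisymmetric solution, and put $b=(u_r,u_z)$. Differentiating the identities $\partial_ru_r+\partial_zu_z=-u_r/r$ and $\partial_zu_r-\partial_ru_z=\omega_\theta$ gives
\begin{equation}\label{eq:divcurl}
\Delta_{r,z}u_r=\partial_z\omega_\theta-\partial_r\frac{u_r}{r},\qquad
\Delta_{r,z}u_z=-\partial_r\omega_\theta-\partial_z\frac{u_r}{r}.
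\end{equation}
With $\LL:=-\Delta_{r,z}-r^{-1}\partial_r+b\cdot\nabla$, the vorticity equations read
\begin{gather}
\LL\omega_\theta=\frac{u_r\omega_\theta-2u_\theta\omega_r}{r}-\frac{\omega_\theta}{r^2},\label{eq:wtheta}\\
\LL\omega_r=(\omega_r\partial_r+\omega_z\partial_z)u_r-\frac{\omega_r}{r^2},\qquad
\LL\omega_z=(\omega_r\partial_r+\omega_z\partial_z)u_z.\label{eq:wrz}
\end{gather}

The next fact is standard and needs no symmetry. In Theorem \ref{thm:main} it serves only to fix $R_0$.

\begin{Lem}\label{lem:reg}
Every derivative of a smooth solution $u$ of \eqref{eq:NS} is bounded on $\R^3$.
\end{Lem}

\begin{proof}
We use the interior Stokes estimate of \cite{ST2000}; see also \cite[Lemma 2.2]{MT2012}. If $-\Delta v+\nabla\pi=\diver F$ and $\diver v=0$ in $B_2$, then
\[
\norm{\nabla v}_{L^q(B_1)}\le C_q\bigl(\norm{F}_{L^q(B_2)}+\norm{v}_{L^1(B_2)}\bigr),\qquad 1<q<\infty.
\]
Suppose that $\sup_x\norm{u}_{W^{k,q}(B_1(x))}<\infty$ for all finite $q$. This is true for $k=0$, since $u$ is bounded. Take $v=\partial^\alpha u$ and $F=-\partial^\alpha(u\otimes u)$ with $|\alpha|=k$. The estimate and H\"older's inequality give the same statement for $k+1$. Sobolev embedding finishes the proof.
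\end{proof}

\subsection{Two estimates on a meridional disc}

\begin{Lem}\label{lem:disc}
Let $T=\partial_r+i\partial_z$. If $f\in C^1(\overline{D'};\mathbb C)$ and $|Tf|\le R$ on $D'$, then
\[
|f(P)|\le\avg{f}+L(R)^{1/2}\norm{Tf}_{D'}+R^{-2}.
\]
\end{Lem}

\begin{proof}
In polar coordinates $(\rho,\varphi)$ about $P$, we have $\ee^{-i\varphi}Tf=\partial_\rho f+i\rho^{-1}\partial_\varphi f$. The last term has mean zero on circles. So if $m(t)$ is the mean of $f$ on $\{\rho=t\}$, we obtain the Cauchy--Pompeiu formula
\[
f(P)=m(t)-\frac1{2\pi}\int_{\{\rho<t\}}\frac{\ee^{-i\varphi}\,Tf}{\rho}\,dr\,dz,\qquad 0<t<R/4.
\]
The region $\{\rho<R^{-3}\}$ contributes at most $R^{-3}\sup_{D'}|Tf|\le R^{-2}$ to the last term. By the Cauchy--Schwarz inequality, the rest contributes at most
\[
\frac1{2\pi}\Bigl(2\pi\int_{R^{-3}}^{R/4}\frac{d\rho}{\rho}\Bigr)^{1/2}\norm{Tf}_{D'}\le L(R)^{1/2}\norm{Tf}_{D'}.
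\]
Finally, choose $t$ with $|m(t)|\le\avg{f}$. This is possible because the average of $|m|$ with respect to $t\,dt$ is at most $\avg{f}$.
\end{proof}

\begin{Lem}\label{lem:energy}
Every real function $w\in C^2(\overline D)$ satisfies
\[
\norm{\nabla w}_{D'}^2\lesssim\Bigl(R^{-2}+R^{-1}\sup_D|u|\Bigr)\norm{w}_D^2+\norm{w}_D\norm{\LL w}_D.
\]
\end{Lem}

\begin{proof}
Take $\eta\in C_c^\infty(D)$ with $0\le\eta\le1$, $\eta=1$ on $D'$ and $|\nabla\eta|\lesssim R^{-1}$. Since $\partial_r(ru_r)+\partial_z(ru_z)=0$, integration by parts gives
\[
\int_D\eta^2|\nabla w|^2\,r\,dr\,dz=\int_D\bigl(\eta^2w\,\LL w+\eta w^2\,b\cdot\nabla\eta-2\eta w\,\nabla\eta\cdot\nabla w\bigr)\,r\,dr\,dz.
\]
Bound the last term by $\frac12\eta^2|\nabla w|^2+2w^2|\nabla\eta|^2$, and use $R/2\le r\le3R/2$.
\end{proof}

\section{Decay estimates for axisymmetric solutions}\label{sec:decay}

\begin{proof}[Proof of Theorem \ref{thm:main}]
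Let $g$ be any cylindrical component of $u$ or $\omega$. It is the restriction of a Cartesian component to $\{x_1>0,\ x_2=0\}$. By Lemma \ref{lem:reg}, there is $R_1=R_1(u)\ge2$ such that $|\nabla g|+|\Delta_{r,z}g|\le R_1$ on $\Pi$ for all six choices of $g$.

Fix $P=(R,z_0)$ with $R\ge R_1$, and write $L=L(R)$. Lemma \ref{lem:disc}, applied to $f=g$ and to $f=\partial_rg-i\partial_zg$, gives
\begin{align}
|g(P)|&\le\avg{g}+L^{1/2}\norm{\nabla g}_{D'}+R^{-2},\label{eq:A}\\
|\nabla g(P)|&\lesssim R^{-1}\norm{\nabla g}_{D'}+L^{1/2}\norm{\Delta_{r,z}g}_{D'}+R^{-2}.\label{eq:B}
\end{align}
Since $dx=r\,dr\,d\theta\,dz$, the hypothesis \eqref{eq:hyp} at the radii $R/2$ and $R$ yields $\int_D(|\nabla u|^2+|u|^6)\,dr\,dz\lesssim R^{-1}$. Hence
\begin{equation}\label{eq:data}
\norm{\omega}_D\lesssim\norm{\nabla u}_D\lesssim R^{-1/2},\qquad \avg{u}\lesssim(R^{-2}\cdot R^{-1})^{1/6}=R^{-1/2}.
\end{equation}

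\step{Decay of the velocity.}
Apply \eqref{eq:A} to $g=u_r,u_\theta,u_z$. By \eqref{eq:fullgrad} and \eqref{eq:data}, we get $|u(P)|\lesssim R^{-1/2}L^{1/2}$. This is \eqref{eq:u} for $r\ge R_1$.

From now on let $R\ge2R_1$, so that $\sup_D|u|\lesssim R^{-1/2}L^{1/2}$. Lemma \ref{lem:energy} and \eqref{eq:data} then show that
\begin{equation}\label{eq:C}
\norm{\nabla w}_{D'}^2\lesssim R^{-5/2}L^{1/2}+R^{-1/2}\norm{\LL w}_D,\qquad w\in\{\omega_r,\omega_\theta,\omega_z\}.
\end{equation}

\step{Decay of the meridional velocity gradient.}
By \eqref{eq:wtheta}, we have $|\LL\omega_\theta|\lesssim R^{-3/2}L^{1/2}|\omega|$ on $D$. Therefore \eqref{eq:data} and \eqref{eq:C} give
\begin{equation}\label{eq:H1}
\norm{\LL\omega_\theta}_D\lesssim R^{-2}L^{1/2},\qquad \norm{\nabla\omega_\theta}_{D'}\lesssim R^{-5/4}L^{1/4}.
\end{equation}
By \eqref{eq:fullgrad}, $|\nabla(u_r/r)|\lesssim r^{-1}|\nabla u|$. It follows from \eqref{eq:divcurl} that
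\[
\norm{\Delta_{r,z}u_r}_{D'}+\norm{\Delta_{r,z}u_z}_{D'}\lesssim\norm{\nabla\omega_\theta}_{D'}+R^{-1}\norm{\nabla u}_D\lesssim R^{-5/4}L^{1/4}.
\]
Now \eqref{eq:B} with $g=u_r,u_z$ gives $|\nabla u_r(P)|+|\nabla u_z(P)|\lesssim R^{-5/4}L^{3/4}$. Since $\omega_\theta=\partial_zu_r-\partial_ru_z$, this proves \eqref{eq:gradb} for $r\ge2R_1$.

\step{Decay of the azimuthal vorticity gradient.}
We have $\Delta_{r,z}\omega_\theta=b\cdot\nabla\omega_\theta-r^{-1}\partial_r\omega_\theta-\LL\omega_\theta$. By \eqref{eq:H1},
\[
\norm{\Delta_{r,z}\omega_\theta}_{D'}\lesssim R^{-1/2}L^{1/2}\cdot R^{-5/4}L^{1/4}+R^{-2}L^{1/2}\lesssim R^{-7/4}L^{3/4}.
\]
Thus \eqref{eq:B} with $g=\omega_\theta$ gives $|\nabla\omega_\theta(P)|\lesssim R^{-7/4}L^{5/4}$, which is \eqref{eq:gradw}.

\step{Decay of the meridional vorticity.}
Let $R\ge R_0:=4R_1$, so that \eqref{eq:gradb} holds throughout $D$. Let $w$ be $\omega_r$ or $\omega_z$. By \eqref{eq:wrz}, we have $|\LL w|\lesssim R^{-5/4}L^{3/4}|\omega|$ on $D$. Therefore \eqref{eq:data} and \eqref{eq:C} give
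\[
\norm{\LL w}_D\lesssim R^{-7/4}L^{3/4},\qquad \norm{\nabla w}_{D'}\lesssim R^{-9/8}L^{3/8}.
\]
Since $\avg{w}\lesssim R^{-3/2}$, estimate \eqref{eq:A} yields $|w(P)|\lesssim R^{-9/8}L^{7/8}$. This is \eqref{eq:wm}.

A $D$-solution satisfies \eqref{eq:hyp} because $\nabla u\in L^2$ and $u\in L^6$, so the last assertion follows.
\end{proof}

\section{Logarithmic endpoint Liouville criteria}\label{sec:liouville}

\subsection{An envelope criterion}

We use Ne\v cas' inequality; see \cite[Chapter II]{S2001}. If $\nabla p=\diver F$ in $B_R$ and $p_R$ is the mean of $p$ over $B_R$, then
\begin{equation}\label{eq:necas}
\norm{p-p_R}_{L^{3/2}(B_R)}\le C\norm{F}_{L^{3/2}(B_R)}.
\end{equation}
By scaling, $C$ does not depend on $R$. The next statement contains \cite[Proposition 1.4]{WY2026}.

\begin{Prop}\label{prop:envelope}
Let $u$ be a $D$-solution and $h(x'):=\sup_{z\in\R}|u(x',z)|$. If $h\in L^3(\R^2)$, then $u\equiv0$.
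\end{Prop}

\begin{proof}
The function $z\mapsto\int_{\R^2}|u(x',z)|^3\,dx'$ is bounded, and it tends to zero as $|z|\to\infty$ by dominated convergence. Averaging over $|z|<R$ shows that
\[
\varepsilon_R:=R^{-1/3}\norm{u}_{L^3(B_R)}\longrightarrow0\qquad\text{as }R\to\infty.
\]
The rest is the usual energy argument; compare \cite{G2011,SW2020,T2021}. By \eqref{eq:necas} with $F=\nabla u-u\otimes u$ and H\"older's inequality,
\[
\norm{p-p_R}_{L^{3/2}(B_R)}\lesssim R^{1/2}\norm{\nabla u}_{L^2(\R^3)}+R^{2/3}\varepsilon_R^2.
\]
Let $\phi\in C_c^\infty(B_1)$ be nonnegative and equal to $1$ on $B_{1/2}$, and set $\phi_R(x)=\phi(x/R)$. Testing \eqref{eq:NS} with $\phi_Ru$ gives
\begin{align*}
\int_{\R^3}\phi_R|\nabla u|^2\,dx
&=\int_{\R^3}\Bigl(\tfrac12|u|^2\Delta\phi_R+\bigl(\tfrac12|u|^2+p-p_R\bigr)u\cdot\nabla\phi_R\Bigr)\,dx\\
&\lesssim R^{-1/3}\varepsilon_R^2+\varepsilon_R^3+R^{-1/6}\varepsilon_R\norm{\nabla u}_{L^2(\R^3)}.
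\end{align*}
Letting $R\to\infty$, we find $\nabla u=0$, and so $u\equiv0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:liouville}}

Assume (a). Then $h$ is bounded and $\int_1^\infty r^{-1}L(r)^{-3\gamma}\,dr<\infty$, so $h\in L^3(\R^2)$. Proposition \ref{prop:envelope} gives $u\equiv0$.

Assume (b). Since $\omega$ is bounded by Lemma \ref{lem:reg}, the bound in (b) extends to all $r>0$ with a larger constant. The Biot--Savart integral of $\omega\in L^2$ belongs to $L^6$ by the Hardy--Littlewood--Sobolev inequality. It has the same Laplacian as $u\in L^6$, so it equals $u$ almost everywhere. We integrate first in the axial variable, using $\int_\R(a^2+s^2)^{-1}\,ds=\pi/a$. For almost every $x$, this gives
\[
|u(x)|\lesssim\int_{\R^3}\frac{|\omega(y)|}{|x-y|^2}\,dy\lesssim\int_{\R^2}\frac{|y'|^{-5/3}L(|y'|)^{-\gamma}}{|x'-y'|}\,dy'.
\]
For $t>0$ we have $\ee+r\le(\ee+rt)(\ee+1/t)$, and hence $L(r)\le L(rt)+L(1/t)\le2L(rt)L(1/t)$. The substitution $y'=r\xi$ now yields
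\[
|u(x)|\lesssim r^{-2/3}L(r)^{-\gamma}\int_{\R^2}\frac{L(1/|\xi|)^{\gamma}}{|\xi|^{5/3}\,|x'/r-\xi|}\,d\xi.
\]
The last integral is finite because $1<\frac53<2$, and it does not depend on the unit vector $x'/r$. By continuity of $u$, (a) holds everywhere on $\{r\ge1\}$. Hence $u\equiv0$. \qed

\end{document}
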